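\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\irr#1{{\rm Irr}(#1)}

\begin{document}

\title[An elementary answer to Snyder's question]{Bounding group orders by large character degrees: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degrees, Gagola characters, Camina pairs, Frobenius--Schur indicator}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Suppose a finite group $G$ has an irreducible character of degree $d$, and write $|G| = d(d+e)$. When $e > 1$, Lewis proved that $|G| \le e^4 - e^3$ if $G$ has a nontrivial abelian normal subgroup, and Hung, Lewis, and Schaeffer Fry later removed that hypothesis. Both proofs are long and depend on the classification of finite simple groups. We give a short proof of the bound for all finite groups, and of Lewis's underlying theorem on Gagola pairs, using only textbook results. The main tools are the Cauchy--Schwarz inequality and the Frobenius--Schur indicator.
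\end{abstract}

\maketitle

\section{Introduction}

In this paper, $G$ is a finite group and $\chi \in \irr G$ is a nonlinear character of degree $d$. As $d$ is a divisor of $|G|$ whose square is less than $|G|$, the equation $|G| = d(d+e)$ defines a positive integer $e$. This notation is fixed from now on.

By a theorem of Berkovich \cite{Berk}, the groups with $e = 1$ are the $2$-transitive Frobenius groups, whose orders are unbounded. Snyder \cite{Snyder} discovered that $|G|$ is bounded in terms of $e$ once $e > 1$. His factorial bound was lowered to a constant multiple of $e^6$ by Isaacs \cite{large}, who used the classification of finite simple groups, and to $e^6 - e^4$ by Durfee and Jensen \cite{DuJe}, who did not. One cannot do better than $e^4 - e^3$: for each prime power $e$, some group of that order has an irreducible character of degree $e^2 - e$ (see \cite{Gagola} and \cite{large}).

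Lewis \cite[Theorem 1]{Lewis} obtained the bound $e^4 - e^3$ for groups with a nontrivial abelian normal subgroup. Hung, Lewis, and Schaeffer Fry \cite{HLS} dealt with the remaining groups through a detailed study of the characters of the simple groups. Together these papers establish the following theorem, for which we give a short proof that treats all groups at once.

\begin{thm} \label{bound}
If $e > 1$, then $d \le e^2 - e$ and $|G| \le e^4 - e^3$.
\end{thm}

The groups that matter here are those of \cite{Gagola}. An irreducible character is a {\it Gagola character} if it is nonzero on exactly two conjugacy classes. A group with such a character has just one minimal normal subgroup $N$, which is an elementary abelian $p$-group for some prime $p$, and $(G,N)$ is then called a {\it $p$-Gagola pair}. The main result of Lewis's paper is the next theorem \cite[Theorem 4]{Lewis}. (References to \cite{Lewis} follow the numbering of the 2012 arXiv version.)

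\begin{thm} \label{pair}
Let $(G,N)$ be a $p$-Gagola pair with Gagola character $\chi$, and let $P$ be a Sylow $p$-subgroup of $G$. If $e > 1$, then $|N|$ divides $e$. Consequently, $d \le e^2 - e$ and $|N|^2 \le |P:N| = |G:N|_p$.
\end{thm}

The condition $e > 1$ is a standing assumption in \cite{Lewis}, and the group $S_3$ shows that it is needed.

Lewis separates solvable groups from nonsolvable ones. His argument draws on Frobenius complements, semi-linear groups, Zsigmondy primes, the modules of ${\rm SL}_2(2^n)$, the automorphism groups of Suzuki $2$-groups, and Gagola's description of the nonsolvable pairs, which rests on the classification. We replace all of this by one observation: a Gagola character is real, so its Frobenius--Schur indicator is $\pm 1$. For $p$ odd, this gives the number of involutions in $G$. For $p = 2$, it gives a congruence for $e$ modulo $|N|$. We also keep two short steps from the earlier proof for $p = 2$, which are credited and proved in Section \ref{even}.

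To pass from Theorem \ref{pair} to Theorem \ref{bound}, we show that $\chi$ is a Gagola character whenever $e > 1$ and $d \ge e^2 - e$. Durfee and Jensen proved this if $d \ge e^2$, and also if $G$ has a nontrivial abelian normal subgroup (see \cite[Section 2]{Lewis}). A direct inner product calculation turns out to need neither assumption, and this is why no simple groups appear below. As far as we know, neither theorem has previously been proved without the classification.

Apart from the basic facts about groups and characters, we quote only two results.

\begin{itemize}
\item (Frobenius--Schur; \cite[Theorem 4.5]{text}.) If $\psi \in \irr G$ is real-valued, then $\sum_{g \in G} \psi(g^2) = \pm |G|$.
\item (A consequence of Baer's theorem; \cite[Theorem 2.13]{isa}.) If $t$ is an involution in a finite group $H$ and $t \notin {\bf O}_2(H)$, then $t$ inverts an element of $H$ of odd prime order.
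\end{itemize}

\section{Gagola pairs}

We begin with the reduction to Gagola characters. Let $\rho$ be the regular character of $G$, and put
$$
\mu = \rho - d\chi = \sum_{\psi \in \irr G \setminus \{\chi\}} \psi(1)\psi .
$$
Then $\mu(1) = [\mu,\mu] = de$, and $\mu(g) = -d\chi(g)$ for $g \ne 1$. Since $\chi$ is nonlinear, $1_G$ is a constituent of $\mu$.

Durfee and Jensen \cite{DuJe} approach the problem by asking whether $\chi\psi = \psi(1)\chi$ for all irreducible $\psi \ne \chi$. We follow them in this. The character $\kappa$ in the next proof records all the failures of that equation, and we estimate its norm from both sides.

\begin{lemma} \label{values}
If $e > 1$ and $d \ge e^2 - e$, then $\chi(g) \in \{0,-e\}$ for all $g \ne 1$.
\end{lemma}

\begin{proof}
For $\psi \in \irr G$, the character $\chi\psi$ has degree $d\psi(1)$, so
$$
[\chi\overline\chi,\psi] = [\chi,\chi\psi] \le \psi(1),
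$$
with equality when $\psi = 1_G$. Hence $\rho - \chi\overline\chi$ is a character of degree $de$ that does not contain $1_G$. Write
$$
\rho - \chi\overline\chi = (e-m)\chi + \kappa,
$$
where $m$ is an integer and $\kappa$ is either zero or a character containing neither $\chi$ nor $1_G$. Comparing degrees gives $\kappa(1) = dm$, and so
$$
[\mu,\kappa] = [\rho,\kappa] = dm .
$$

Suppose that $\kappa \ne 0$, so that $m \ge 1$. Evaluating at $1$ and at $g \ne 1$, we see that $\mu\overline\mu = de\,\rho - d^2(\rho - \chi\overline\chi)$. Therefore
$$
[\mu\overline\mu,\kappa] = d^2\bigl(em - [\kappa,\kappa]\bigr).
$$
Because $\overline\mu$ contains $1_G$, the left side is at least $[\mu,\kappa]$, which is positive. As $[\kappa,\kappa]$ is an integer, it follows that $[\kappa,\kappa] \le em - 1$.

Now $\mu$ contains $1_G$ and $\kappa$ does not, so they are not proportional, and the Cauchy--Schwarz inequality gives
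$$
d^2m^2 = [\mu,\kappa]^2 < [\mu,\mu]\,[\kappa,\kappa] \le de(em-1).
$$
Since $e \ge 2$ and $m \ge 1$, we also have
$$
(e-1)m^2 - (em-1) = (m-1)\bigl((e-1)m - 1\bigr) \ge 0 .
$$
Thus $d^2m^2 < de(e-1)m^2$, contrary to $d \ge e^2 - e$.

We conclude that $\kappa = 0$ and $m = 0$, so $\rho - \chi\overline\chi = e\chi$. At $g \ne 1$ this reads $\chi(g)\bigl(\overline{\chi(g)} + e\bigr) = 0$, and the lemma follows.
\end{proof}

The facts in the next lemma go back to Gagola \cite{Gagola}; we include the proofs. Part (b) says in particular that $(G,N)$ is a Camina pair.

\begin{lemma} \label{basic}
The character $\chi$ is a Gagola character if and only if $\chi(g) \in \{0,-e\}$ for all $g \ne 1$. When this is so, put $N = \{ g \in G \mid \chi(g) \ne 0 \}$ and $q = |N|$. Then the following hold.
\begin{enumerate}
\item[(a)] $N$ is a normal subgroup, $d = e(q-1)$, and $|G| = deq = e^2q(q-1)$.
\item[(b)] $N \setminus \{1\}$ is a conjugacy class of $G$, and every class outside $N$ is a union of cosets of $N$.
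\item[(c)] $N$ is the unique minimal normal subgroup of $G$, and it is an elementary abelian $p$-group for some prime $p$.
\item[(d)] $C_G(x)$ is a $p$-group for $1 \ne x \in N$. Also, $C_G(N) = {\bf O}_p(G)$ and $|G:N|_p = e^2$.
\item[(e)] If $t \in G \setminus N$ is an involution, then $tN$ consists of involutions, and $t$ inverts every element of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a Gagola character, taking the value $c \ne 0$ on a nonidentity class of size $k$. From $[\chi,1_G] = 0$ we get $kc = -d$, so $c$ is real. From $[\chi,\chi] = 1$ we get $kc^2 = de$. Hence $c = -e$.

Conversely, assume that $\chi(g) \in \{0,-e\}$ for all $g \ne 1$. We prove (a)--(e); part (b) then shows that $\chi$ is a Gagola character.

For $g \ne 1$, we have $\mu(g) = \mu(1)$ exactly when $\chi(g) = -e$. Thus $N = \ker\mu$ is a normal subgroup. The equation $[\chi,1_G] = 0$ gives $d = e(q-1)$, so $q > 1$ and $d + e = eq$. This proves (a).

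Every irreducible character other than $\chi$ is a constituent of $\mu$, so it has $N$ in its kernel. It follows that all irreducible characters, $\chi$ included, are constant on $N \setminus \{1\}$ and on each coset $gN \ne N$. This proves (b).

By (b), $N$ is minimal normal and its nonidentity elements have a common order, necessarily a prime $p$. Then $Z(N) > 1$, so $N$ is elementary abelian. A normal subgroup not contained in $N$ contains a whole coset of $N$, and hence contains $N$. This proves (c).

Let $1 \ne x \in N$. If $g \in C_G(x)$ had prime order $r \ne p$, then $gx$ would have order $pr$, although it is conjugate to $g$ by (b). So $C_G(x)$ is a $p$-group, and its order is $|G|/(q-1) = e^2q$. Hence $e$ is a power of $p$ and $|G:N|_p = e^2$. The normal subgroup $C_G(N)$ is a $p$-group, so it lies in ${\bf O}_p(G)$. The reverse inclusion holds because $N \cap Z({\bf O}_p(G))$ is nontrivial and normal in $G$, and so equals $N$. This proves (d).

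Finally, if $t \notin N$ is an involution and $x \in N$, then $tx$ is an involution by (b), and $(tx)^2 = 1$ means that $x^t = x^{-1}$.
\end{proof}

The last sentence of Theorem \ref{pair} now follows from the assertion that $|N|$ divides $e$. Indeed, if $q \le e$, then $d = e(q-1) \le e^2 - e$ and $q^2 \le e^2 = |G:N|_p = |P:N|$. We can also deduce Theorem \ref{bound} from Theorem \ref{pair}.

\begin{proof}[Proof of Theorem \ref{bound}]
If $d > e^2 - e$, then $\chi$ is a Gagola character by Lemmas \ref{values} and \ref{basic}, and Theorem \ref{pair} gives a contradiction. So $d \le e^2 - e$, and $|G| = d(d+e) \le (e^2 - e)e^2$.
\end{proof}

The same two lemmas identify the case of equality, which was also considered in \cite{HLS}.

\begin{corollary}
Assume $e > 1$. Then $|G| = e^4 - e^3$ if and only if $\chi$ is a Gagola character and the minimal normal subgroup of $G$ has order $e$.
\end{corollary}

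\begin{proof}
The equation $|G| = e^4 - e^3$ is equivalent to $d = e^2 - e$. Now apply Lemmas \ref{values} and \ref{basic}, using $d = e(q-1)$.
\end{proof}

It remains to show that $q = |N|$ divides $e$ when $\chi$ is a Gagola character and $e > 1$. We keep the notation of Lemma \ref{basic} in the next two sections. As $\chi$ is real-valued, the Frobenius--Schur theorem gives
\begin{equation} \label{FS}
\sum_{g \in G} \chi(g^2) = \pm |G| = \pm\, deq .
\end{equation}
Only elements with $g^2 \in N$ contribute to this sum. (For a general treatment of such counts in terms of the involutions of $G/N$, see Murray \cite{Murray}.)

\section{$p$ odd}

As in \cite[Section 5]{Lewis}, we make use of an involution that inverts $N$. Here we determine the order of its centralizer and then show that this order is a multiple of $q$.

\begin{theorem} \label{odd}
If $p$ is odd and $e > 1$, then $q$ divides $e$.
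\end{theorem}

\begin{proof}
Let $T$ be the set of involutions of $G$, and note that $T \cap N$ is empty. Squaring permutes $N$, so the elements of $N$ contribute $d - (q-1)e = 0$ to \eqref{FS}. If $g \notin N$ and $g^2 \in N$, then $g^p$ is an involution in $gN$, so $g \in T$ by Lemma \ref{basic}(e). The sum in \eqref{FS} is therefore $d|T|$, and we obtain
$$
|T| = eq .
$$

Any two elements $u, v \in T$ invert $N$, so $uv$ lies in the $p$-group $C_G(N)$ and has odd order. Choose $c \in \langle uv \rangle$ with $c^2 = uv$. Since $u$ inverts $c$, we have $u^c = uc^2 = v$. Thus
\begin{equation} \label{dihedral}
\text{any $u,v \in T$ are conjugate by an element of $\langle uv \rangle$.}
\end{equation}
In particular, $T$ is a single class. Fix $t \in T$ and put $C = C_G(t)$. Then $|C| = |G|/|T| = e(q-1)$.

The group $C$ acts by conjugation on $T \setminus tN$, and this set is nonempty because $|T| = eq > q$. We claim that each orbit is a union of cosets of $N$. Let $s \in T \setminus tN$ and $s' \in sN$, so that $s'$ is also an involution. Since $ts \notin N$, Lemma \ref{basic}(b) provides $h \in G$ with $(ts)^h = ts'$. The involution $t$ inverts both $ts$ and $ts'$. Hence $t^h$ and $t$ both invert $ts'$, and so $t^ht$ centralizes $ts'$. By \eqref{dihedral}, there is an element $c$ centralizing $ts'$ such that $t^{hc} = t$. Now $hc \in C$ and $(ts)^{hc} = ts'$, whence $s^{hc} = s'$. This proves the claim.

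So $C$ has an orbit whose length is a multiple of $q$. It follows that $q$ divides $|C| = e(q-1)$, and hence $q$ divides $e$.
\end{proof}

\section{$p = 2$} \label{even}

In this section $p = 2$, and we write $Q = {\bf O}_2(G) = C_G(N)$. Since $N$ is central in $Q$ and has exponent $2$, squaring is constant on each coset of $N$ in $Q$.

The first lemma is \cite[Lemma 6.2]{Lewis}, where the argument is attributed to Isaacs \cite{large}.

\begin{lemma} \label{roots}
If $t \in G$ and $t^2 \in N$, then $t \in Q$.
\end{lemma}

\begin{proof}
Suppose not. Then $tN$ is an involution of $G/N$ outside ${\bf O}_2(G/N) = Q/N$, so it inverts an element $cN$ of odd prime order, by the second result quoted in the introduction. As $c$ is not a $2$-element, $C_N(c) = 1$ by Lemma \ref{basic}(d). The conjugates of $c^{-1}$ under $N$ therefore fill the coset $c^{-1}N$. This coset contains $c^t$, so some $u \in tN$ satisfies $c^u = c^{-1}$. Then $u^2 \in C_N(c) = 1$, so $u$ is an involution outside $N$. By Lemma \ref{basic}(e), $u$ inverts $N$; that is, it centralizes $N$. Thus $u \in Q$, and so $t \in Q$, a contradiction.
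\end{proof}

The second lemma is \cite[Lemma 6.3]{Lewis} (see also \cite{pCam}), which we prove in terms of class sizes.

\begin{lemma} \label{exponent}
If $g^2 \notin N$ for some $g \in Q$, then $q$ divides $e$.
\end{lemma}

\begin{proof}
Let $K$ and $L$ be the $G$-classes of $g$ and $g^2$. By Lemma \ref{basic}(b), both are unions of cosets of $N$. Squaring maps $K$ onto $L$ and commutes with conjugation, so its fibers have equal size. Since $K \subseteq Q$, each fiber is a union of cosets of $N$. Hence $q^2$ divides $|K|$. As $N$ centralizes $g$, we see that $|K|$ divides $|G:N| = e^2(q-1)$. So $q^2$ divides $e^2$, and $q$ divides $e$.
\end{proof}

The indicator now settles the remaining case. Together with Theorem \ref{odd}, the next result completes the proofs of Theorems \ref{pair} and \ref{bound}.

\begin{theorem}
If $p = 2$ and $e > 1$, then $q$ divides $e$.
\end{theorem}

\begin{proof}
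By Lemmas \ref{roots} and \ref{exponent}, we may assume that $Q = \{ g \in G \mid g^2 \in N \}$. Among the cosets of $N$ in $Q$, let $a$ be the number whose elements have square $1$, and let $b$ be the number whose elements have square $x$, where $1 \ne x \in N$. By Lemma \ref{basic}(b), $b$ does not depend on $x$. Note that $a \ge 1$, since $N$ itself is counted. We have
$$
|Q:N| = a + (q-1)b .
$$
The sum in \eqref{FS} equals $q\bigl(ad - (q-1)be\bigr) = qd(a-b)$. Therefore
$$
\pm e = a - b = |Q:N| - qb .
$$

If $b > 0$, then $|Q:N| \ge q$. Both numbers are powers of $2$, so $q$ divides $|Q:N|$, and hence $q$ divides $e$.

If $b = 0$, then $Q$ has exponent $2$, so it is abelian, and $|Q:N| = e > 1$. Choose $g \in Q \setminus N$. The size of the class of $g$ is a multiple of $q$ by Lemma \ref{basic}(b), and it divides $|G:Q| = e(q-1)$ because $Q$ centralizes $g$. Once again, $q$ divides $e$.
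\end{proof}

\end{document}
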